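\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\kk}{\mathbf k}
\newcommand{\mm}{\mathbf m}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

\begin{document}

\title[Optimal Chevalley-Warning and Ax-Katz theorems]{The optimal theorems of Chevalley-Warning and Ax-Katz\\ for polynomial substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_n$ be univariate polynomials over a finite field $\F_q$ of characteristic $p$. For all $d_1,\dots,d_r$ we determine the largest power of $p$ that divides the number of solutions of every system $P_j(f_1(x_1),\dots,f_n(x_n))=0$ with $\deg(P_j)=d_j$. We do the same for $p$-weight degrees. This gives the optimal form of three theorems of Baoulina-Bishnoi-Clark. We deduce that their Ax-Katz bound holds with the larger invariant of Wan-Shiue-Chen if and only if $q$ is a prime, $4$ or $8$. The proof computes the lattice spanned by the zero sets of systems of given degrees, and so it also yields a restricted variable Ax-Katz theorem.
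\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F_q$ is a field with $q=p^s$ elements, $\K=\{0,\dots,q-1\}$ and $0^0=1$. We write $\lceil x\rceil_+$ for $\max\{0,\lceil x\rceil\}$ and $\sigma_p(m)$ for the sum of the base $p$ digits of $m$. Let $\Z_q$ be the ring of integers of the unramified extension of $\Q_p$ of degree $s$, and let $\tau\colon\F_q\to\Z_q$ be the Teichm\"uller map.

We fix $f_1,\dots,f_n\in\F_q[t]$ and integers $d_1\ge\dots\ge d_r\ge1$, and we put $D=d_1+\dots+d_r$ and $d_{r+1}=0$. For a system $\PP=(P_1,\dots,P_r)$ of polynomials in $\F_q[t_1,\dots,t_n]$, let
\[
N(\PP)\coloneqq\#\{x\in\F_q^n\mid P_j(f_1(x_1),\dots,f_n(x_n))=0\text{ for all }1\le j\le r\}.
\]
The subject of this paper is the integer
\[
E\coloneqq\min\{\ord_pN(\PP)\mid \deg(P_j)\le d_j\text{ for all }1\le j\le r\}.
\]

\subsection{Sharpening the Chevalley-Warning theorem}
Suppose first that every $f_i$ is $t$. Then the theorem of Chevalley and Warning \cite{Ch35}, \cite{War35} says that $E\ge1$ if $D<n$, and the theorem of Ax and Katz \cite{Ax64}, \cite{Ka71} says that $E=s\lceil (n-D)/d_1\rceil_+$.

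General substitutions were studied by Baoulina, Bishnoi and Clark \cite{BBC19}. Their main theorem uses an invariant of Wan, Shiue and Chen \cite{WSC93}, namely
\[
u(f)\coloneqq\inf\Bigl\{k\in\Z^+\Bigm|\sum_{x\in\F_q}f(x)^k\ne0\Bigr\}\in\{1,\dots,q-1,\infty\}.
\]
They call $f$ \textbf{weakly WSC} when $u(f)$ is finite.

\begin{theorem}[{\cite[Theorem 1.4]{BBC19}}]
\label{BBC1}
If $(q-1)D<\sum_{i=1}^nu(f_i)$, then $E\ge1$.
\end{theorem}

Our first result replaces this sufficient condition by one that is also necessary. For $m\in\Z^+$, let $\langle m\rangle$ be the least positive residue of $m$ modulo $q-1$, and let $\langle0\rangle=0$. For $\nu\in\Z/s\Z$ and $\kk=(k_1,\dots,k_n)\in\K^n$, put
\[
\xi_\nu(m)\coloneqq\frac{\langle p^\nu m\rangle}{q-1},\qquad X_\nu(\kk)\coloneqq\sum_{i=1}^n\xi_\nu(k_i).
\]
The index $\nu$ always runs over $\Z/s\Z$.

\begin{theorem}
\label{CW}
The following are equivalent:
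\begin{itemize}
\item[\textup{(a)}] We have $E\ge1$.
\item[\textup{(b)}] If $\kk\in\K^n$ satisfies $\sum_{x\in\F_q}f_i(x)^{k_i}\ne0$ for all $i$, then $D<\max_\nu X_\nu(\kk)$.
\end{itemize}
\end{theorem}

Looking only at $\nu=0$ gives Theorem~\ref{BBC1}.

\begin{example}
Let $q=p^2$ and $f_1=\dots=f_n=t^m$, where $m\ge2$ divides $p+1$. The power sums that do not vanish are those with $k=j(q-1)/m$ and $1\le j\le m$. For these, $(\xi_0(k),\xi_1(k))$ is $(j/m,1-j/m)$ if $j<m$ and is $(1,1)$ if $j=m$. So $X_0+X_1\ge n$, while alternating between $j=1$ and $j=m-1$ gives $X_0,X_1\le\lceil n/2\rceil$. Thus $E\ge1$ iff $n>2D$. Theorem~\ref{BBC1} asks for $n>mD$.
\end{example}

\subsection{The exact $\bm p$-adic divisibility}
For higher powers of $p$, Baoulina, Bishnoi and Clark turn to a second invariant. For nonconstant $f=\sum_\ell \beta_\ell t^{m_\ell}$, with distinct $m_\ell$ and nonzero $\beta_\ell$, let $\omega(f)$ be the least value of $\sum_\ell\gamma_\ell$ over all $\gamma_\ell\in\K$ such that $\sum_\ell m_\ell\gamma_\ell\in(q-1)\Z^+$. Zan and Cao \cite{ZC14} showed that $\omega(f)\le u(f)$.

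\begin{theorem}[{\cite[Theorem 1.14]{BBC19}}]
\label{BBC2}
If $f_1,\dots,f_n$ are nonconstant, then
\[
E\ge s\left\lceil\frac{\sum_{i=1}^n\omega(f_i)/(q-1)-D}{d_1}\right\rceil.
\]
\end{theorem}

The problem of finding $E$ itself is question (Q2) of \cite{BBC19}; see also \cite[\S3]{Cl17}. To solve it we lift the power sums to $\Z_q$. For $f\in\F_q[t]$ and $k\in\K$, put
\[
M_f(k)\coloneqq\sum_{x\in\F_q}\tau(f(x))^k,\qquad v_f(k)\coloneqq\ord_pM_f(k)\in\Z^{\ge0}\cup\{\infty\}.
\]
We call a vector $b=(b_\nu)$ of nonnegative integers \textbf{feasible} for $\kk\in\K^n$ if
\begin{equation}
\label{FEAS}
\sum_{j=1}^r(d_j-d_{j+1})\min_{0\le e<s}p^e(b_{\nu-e}+j)\ge X_\nu(\kk)\quad\text{for all }\nu.
\end{equation}
Let $W(\kk)$ be the least value of $\sum_\nu b_\nu$ over all feasible $b$. It does not depend on the $f_i$. Choosing $e=0$ in each minimum turns the left side of \eqref{FEAS} into $d_1b_\nu+D$. Hence every feasible $b$ satisfies
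\begin{equation}
\label{HODGE}
b_\nu\ge h_\nu(\kk)\coloneqq\left\lceil\frac{X_\nu(\kk)-D}{d_1}\right\rceil_+.
\end{equation}
The main result of the paper is the following formula.

\begin{theorem}
\label{MAIN}
\textup{(a)} For all $q$, all $f_1,\dots,f_n$ and all $d_1,\dots,d_r$, we have
\[
E=\min_{\kk\in\K^n}\Bigl(\,\sum_{i=1}^nv_{f_i}(k_i)+W(\kk)\Bigr).
\]
Moreover, $\ord_pN(\PP)=E$ for some system with $\deg(P_j)=d_j$ for all $j$.

\textup{(b)} Put
\[
E_0\coloneqq\min_{\kk\in\K^n}\Biggl(\,\sum_{i=1}^nv_{f_i}(k_i)+\sum_{\nu}\left\lceil\frac{X_\nu(\kk)-D}{d_1}\right\rceil_+\Biggr).
\]
Then $E_0\le E\le E_0+s(r-1)$. If $d_1=\dots=d_r$, or if $s\le2$, then $E=E_0$.
\end{theorem}

The simpler formula $E=E_0$ is false in general, even for monomial substitutions (Example~\ref{UNEQUAL}).

Theorem~\ref{MAIN} gives a bound of the same shape as Theorem~\ref{BBC2} that depends only on the sizes of the fibers of the $f_i$. Let $\mu(f)$ be the largest $m\in\{1,\dots,q-1\}$ such that $v_f(k)\ge\#\{\nu\mid\langle p^\nu k\rangle<m\}$ for all $k\in\K$. (The value $m=1$ qualifies, since $v_f(0)=s$.)

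\begin{cor}
\label{MU}
Theorem~\ref{BBC2} holds with $\mu$ in place of $\omega$. For every nonconstant $f$ we have $\omega(f)\le\mu(f)\le u(f)$.
\end{cor}

\subsection{Ax-Katz bounds in terms of $\bm{u(f)}$}
One would like to have higher divisibilities under the hypothesis of Theorem~\ref{BBC1} itself. For $J\subseteq\{1,\dots,n\}$, put $U_J\coloneqq\sum_{i\in J}u(f_i)/(q-1)$, and let $U\coloneqq U_{\{1,\dots,n\}}$.

\begin{cor}
\label{UCOR}
\textup{(a)} If $f_1,\dots,f_n$ are weakly WSC, then
\[
E\ge\left\lceil\frac{U-D}{d_1}\right\rceil_+.
\]
If $q$ is prime, then equality holds for every such $f_1,\dots,f_n$.

\textup{(b)} If $U_J>D$ for every $J$ that omits at most $s-1$ indices, then $E\ge s$. For every odd $q$ with $s\ge2$, this becomes false if $s-1$ is replaced by $s-2$.
\end{cor}

Over $\F_p$, part (a) can exceed the bound of Theorem~\ref{BBC2} by a factor of order $p/\log^2p$, however the $f_i$ are reparametrized (Example~\ref{GAP}).

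Question (Q1) of \cite{BBC19} asks whether the hypothesis of Theorem~\ref{BBC1} forces $q\mid N(\PP)$, and \cite[Example 1.13]{BBC19} is a counterexample with weakly WSC polynomials over $\F_{81}$. We settle the question for each finite field.

\begin{theorem}
\label{CLASS}
For a prime power $q$, the following are equivalent:
\begin{itemize}
\item[\textup{(a)}] For all weakly WSC $f_1,\dots,f_n$ and all degrees, $E\ge s\lceil(U-D)/d_1\rceil$.
\item[\textup{(b)}] For all weakly WSC $f_1,\dots,f_n$ and all degrees with $D<U$, $E\ge s$.
\item[\textup{(c)}] Either $q$ is prime or $q\in\{4,8\}$.
\end{itemize}
\end{theorem}

\subsection{$\bm p$-weight degrees}
Following Moreno and Moreno \cite{MM95}, let $w_p(P)$ be the largest value of $\sum_i\sigma_p(m_i)$ over the monomials $t_1^{m_1}\cdots t_n^{m_n}$ of $P$. Define $E^{\mathrm{wt}}$ in the same way as $E$, but under the conditions $w_p(P_j)\le d_j$. Here a single ceiling suffices for all degrees.

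\begin{theorem}
\label{WEIGHT}
For all $q$, all $f_1,\dots,f_n$ and all $d_1,\dots,d_r$, we have
\[
E^{\mathrm{wt}}=\min_{\kk\in\K^n}\Biggl(\,\sum_{i=1}^nv_{f_i}(k_i)+\left\lceil\frac{\sum_{i=1}^n\sigma_p(k_i)/(p-1)-sD}{d_1}\right\rceil_+\Biggr).
\]
\end{theorem}

Up to an error that does not depend on $n$, both minima can be computed one variable at a time. For $d\in\Z^+$, put
\[
\rho_d(f)\coloneqq\min_{k\in\K}\Bigl(\frac{\sigma_p(k)}{p-1}+d\,v_f(k)\Bigr).
\]

\begin{cor}
\label{RATE}
\textup{(a)} We have
\[
\frac{\sum_{i=1}^n\rho_{d_1}(f_i)-sD}{d_1}\le E^{\mathrm{wt}}\le E\le\frac{\sum_{i=1}^n\rho_{d_1}(f_i)}{d_1}.
\]

\textup{(b)} If $f$ is nonconstant, then $\rho_d(f)\ge s/w_p(f)$.

\textup{(c)} If $f$ is weakly WSC, then $\rho_d(f)\ge\min\bigl\{\frac{s\,u(f)}{q-1},\,d+\frac1{p-1}\bigr\}$.
\end{cor}

Parts (a) and (b) give \cite[Theorem 1.18]{BBC19}. Parts (a) and (c) show that for weakly WSC polynomials and $d_1\ge s$ we have $E\ge s(U-D)/d_1$. So in this range the inequality of Theorem~\ref{CLASS}(a) holds over every $\F_q$ with a loss of at most $s-1$.

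\begin{remark}
The theorems of \cite{BBC19} allow degrees to be measured in a nonempty subset $\I$ of the variables only. This case reduces to ours. If we fix the values $y_i$ of $f_i(x_i)$ for $i\notin\I$, we get a system in the variables of $\I$, whose solutions are counted with multiplicity $\prod_{i\notin\I}\#f_i^{-1}(y_i)$. Equations of degree $0$ in these variables become constants and do not affect lower bounds. By interpolation, we can prescribe the system for one choice of $(y_i)_{i\notin\I}$ and make it inconsistent for all others. So the optimal exponent is the value of $E$ (or $E^{\mathrm{wt}}$) for $(f_i)_{i\in\I}$, plus $\sum_{i\notin\I}\min_y\ord_p\#f_i^{-1}(y)$.
\end{remark}

\subsection{Outline of the paper}
Theorem~\ref{MAIN} comes from a description of the $\Z_q$-module spanned by the indicator functions of zero sets (Theorem~\ref{LATTICE}). The proof of that description uses several known ideas. The expansion in Gauss sums is Ax's \cite{Ax64}. Moreno, Shum, Castro and Kumar \cite{MSCK04} observed that such an expansion gives a tight bound when the coefficients vary freely. Their theorem does not give tightness here, since the coefficients of the $f_i$ are fixed. Lower bounds by sums of $s$ ceilings as in \eqref{HODGE} are due to Wan \cite[Theorem 3.1]{Wan95}, in the setting of multiplicative character sums. For linear equations, Chandler, Sin and Xiang \cite{CSX06} showed that Wan's bounds give the invariant factors of the incidence matrix of points and subspaces. We borrow their bookkeeping of digits, which goes back to Hamada. The new points are the exact exponent $W(\kk)$ for arbitrary degrees, which can exceed Wan's bound, and its application to substitutions.

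Among later works, Bishnoi and Clark \cite{BC22} give a sufficient condition for divisibility by $p$ when the variables lie in a subset of $\F_q^n$. Grynkiewicz \cite{Gr23}, extending work of Sun \cite{Su06}, proves an Ax-Katz theorem over prime fields with polynomial weights; the lower bound in the prime case of Corollary~\ref{UCOR}(a) is close to it. Cao and Wan \cite{CW23} treat boxes in Witt rings.

We state Theorem~\ref{LATTICE} in \S2 and prove it in \S3 and \S4. Theorems~\ref{CW} and \ref{MAIN} are proved in \S5, Corollaries~\ref{MU} and \ref{UCOR} in \S6, Theorem~\ref{CLASS} in \S7, and the results on $p$-weight degrees in \S8.

\section{The lattice spanned by the zero sets}

For $\kk\in(\Z^{\ge0})^n$, let $\tau^{\kk}\colon\F_q^n\to\Z_q$ be the function $y\mapsto\prod_i\tau(y_i)^{k_i}$. It is unchanged if each $k_i$ is replaced by $\langle k_i\rangle$. The $\tau^\kk$ with $\kk\in\K^n$ reduce modulo $p$ to a basis of the functions $\F_q^n\to\F_q$. So the matrix $(\tau^\kk(y))_{\kk,y}$ is invertible over $\Z_q$, and they form a basis of the functions $\F_q^n\to\Z_q$. Let $V(\PP)\subseteq\F_q^n$ be the common zero set of $P_1,\dots,P_r$, and let $\one_{V(\PP)}$ be its indicator function.

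\begin{theorem}
\label{LATTICE}
The $\Z_q$-module spanned by the functions $\one_{V(\PP)}$ with $\deg(P_j)\le d_j$ for all $j$ is
\[
\bigoplus_{\kk\in\K^n}p^{W(\kk)}\Z_q\,\tau^\kk.
\]
The same module is spanned by those with $\deg(P_j)=d_j$ for all $j$.
\end{theorem}

In particular, the $p^{W(\kk)}$ are the $p$-adic invariant factors of the incidence matrix of points and zero sets. Clark \cite[\S3]{Cl17} asked for a restricted variable form of the Ax-Katz theorem. We obtain an optimal one by letting $w$ be the indicator function of a subset of $\F_q^n$ in the next result.

\begin{cor}
\label{RESTRICTED}
For every function $w\colon\F_q^n\to\Z_q$, we have
\[
\min_{\PP}\ \ord_p\sum_{y\in V(\PP)}w(y)=\min_{\kk\in\K^n}\Bigl(W(\kk)+\ord_p\sum_{y\in\F_q^n}w(y)\tau^\kk(y)\Bigr),
\]
where $\PP$ runs over either of the two families in Theorem~\ref{LATTICE}.
\end{cor}

\begin{proof}
The linear form $F\mapsto\sum_yw(y)F(y)$ maps the module of Theorem~\ref{LATTICE} onto an ideal of $\Z_q$. Each side computes the valuation of this ideal from a set of generators.
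\end{proof}

\begin{remark}
Let $Y=\prod_iY_i$ with $\varnothing\ne Y_i\subseteq\F_q$, and let $\varphi_i(t)=\prod_{y\in Y_i}(t-\tau(y))$. Lagrange interpolation gives $\sum_{y\in Y_i}\tau(y)^k/\varphi_i'(\tau(y))=0$ for $0\le k<\#Y_i-1$. Since $W(\kk)\ge h_0(\kk)$, Corollary~\ref{RESTRICTED} yields
\[
\ord_p\sum_{y\in V(\PP)\cap Y}\frac1{\prod_i\varphi_i'(\tau(y_i))}\ge\left\lceil\frac{\sum_i(\#Y_i-1)/(q-1)-D}{d_1}\right\rceil.
\]
This extends \cite[Theorem 19(a)]{Cl14} from $p$ to higher powers of $p$.
\end{remark}

\section{Reduction to a problem on digits, following Ax}

\begin{lemma}
\label{DIGITS}
Let $m,m'\in\Z^{\ge0}$.
\begin{itemize}
\item[\textup{(a)}] The number $\xi_\nu(m)+\xi_\nu(m')-\xi_\nu(m+m')$ is a nonnegative integer.
\item[\textup{(b)}] For $0\le\nu<s$, the digit of $p^{s-1-\nu}$ in $\langle m\rangle$ is $p\xi_\nu(m)-\xi_{\nu+1}(m)$. Hence $\xi_{\nu+1}(m)\le p\xi_\nu(m)$ and $\sigma_p(\langle m\rangle)=(p-1)\sum_\nu\xi_\nu(m)$.
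\item[\textup{(c)}] If $m$ is a sum of $L$ powers of $p$, then $\sigma_p(\langle m\rangle)\le L$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Unless $m=m'=0$, the integer $\langle p^\nu m\rangle+\langle p^\nu m'\rangle$ is a positive residue of $p^\nu(m+m')$ modulo $q-1$.

(b) The $s$ digits of $\langle pm\rangle$ are obtained from those of $\langle m\rangle$ by moving the leading digit $\kappa$ to the end. So $\langle pm\rangle=p\langle m\rangle-(q-1)\kappa$. Apply this to $p^\nu m$.

(c) By (a) and (b), the function $m\mapsto\sigma_p(\langle m\rangle)$ is subadditive, and it equals $1$ at powers of $p$.
\end{proof}

Let $\zeta$ be a primitive $p$th root of unity, let $R=\Z_q[\zeta]$, and let $\psi(z)=\zeta^{\Tr(z)}$, where $\Tr\colon\F_q\to\F_p$ is the trace.

\begin{lemma}[Stickelberger; see {\cite[\S3]{Ax64}}]
\label{STICK}
There are $c_0,\dots,c_{q-1}\in R$ with $\ord_p(c_k)=\sigma_p(k)/(p-1)$ such that $\psi(z)=\sum_{k\in\K}c_k\tau(z)^k$ for all $z\in\F_q$.
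\end{lemma}

We will also use the evaluation
\begin{equation}
\label{TSUM}
\sum_{z\in\F_q}\tau(z)^m=\begin{cases}q&\text{if }m=0,\\ q-1&\text{if }m\in(q-1)\Z^+,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $S_1,\dots,S_r$ be finite subsets of $(\Z^{\ge0})^n$. Consider arrays $\gamma=(\gamma_{j\mm})$ with entries in $\K$, indexed by $1\le j\le r$ and $\mm\in S_j$. Put $|\gamma_j|=\sum_\mm\gamma_{j\mm}$, and define $\kk(\gamma)\in\K^n$ by $k_i(\gamma)=\langle\sum_{j,\mm}\gamma_{j\mm}m_i\rangle$. We say that $\gamma$ is \textbf{admissible} if $q-1$ divides every $|\gamma_j|$. In this case put
\begin{equation}
\label{ADEF}
A_{j,\nu}\coloneqq\begin{cases}\sum_{\mm\in S_j}\xi_\nu(\gamma_{j\mm})&\text{if }|\gamma_j|>0,\\1&\text{if }|\gamma_j|=0.\end{cases}
\end{equation}
These are positive integers by Lemma~\ref{DIGITS}(a). The \textbf{cost} of $\gamma$ is
\begin{equation}
\label{COST}
\sum_{j,\nu}(A_{j,\nu}-1)=\sum_{j:\,|\gamma_j|>0}\Bigl(\frac1{p-1}\sum_{\mm\in S_j}\sigma_p(\gamma_{j\mm})-s\Bigr),
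\end{equation}
where the equality is Lemma~\ref{DIGITS}(b). Let $C(\kk)$ be the least cost of an admissible $\gamma$ with $\kk(\gamma)=\kk$. If there is none, put $C(\kk)=\infty$ and $p^{C(\kk)}=0$.

\begin{lemma}
\label{SPAN}
Let each $P_j$ run over all polynomials $\sum_{\mm\in S_j}a_{j\mm}t^\mm$ with $a_{j\mm}\in\F_q$. Then the $\Z_q$-span of the functions $\one_{V(\PP)}$ is $\bigoplus_{\kk\in\K^n}p^{C(\kk)}\Z_q\,\tau^\kk$.
\end{lemma}

\begin{proof}
Orthogonality of characters and Lemma~\ref{STICK} give
\[
\one_{V(\PP)}(y)=\prod_{j=1}^r\Bigl(\frac1q\sum_{z\in\F_q}\prod_{\mm\in S_j}\psi(za_{j\mm}y^\mm)\Bigr)=\sum_\gamma\Bigl(\prod_{j,\mm}\tau(a_{j\mm})^{\gamma_{j\mm}}\Bigr)F_\gamma(y),
\]
where
\[
F_\gamma=\prod_{j=1}^r\Bigl(\frac1q\sum_{z\in\F_q}\tau(z)^{|\gamma_j|}\prod_{\mm\in S_j}c_{\gamma_{j\mm}}\Bigr)\cdot\tau^{\kk(\gamma)}.
\]
The square matrix $\bigl(\prod_{j,\mm}\tau(a_{j\mm})^{\gamma_{j\mm}}\bigr)_{a,\gamma}$ is invertible over $\Z_q$, as noted in \S2. Hence the $\one_{V(\PP)}$ and the $F_\gamma$ have the same $R$-span. By \eqref{TSUM}, we have $F_\gamma=0$ unless $\gamma$ is admissible. If $\gamma$ is admissible of cost $c$, then \eqref{TSUM}, \eqref{COST} and Lemma~\ref{STICK} show that $F_\gamma$ is $p^c\tau^{\kk(\gamma)}$ times a unit of $R$. So the two $\Z_q$-modules in the statement have the same $R$-span. Since $R$ has a $\Z_q$-basis containing $1$, they are equal.
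\end{proof}

\begin{lemma}
\label{PACKETS}
Let $\kk\in\K^n$, and suppose that
\[
\tau^\kk=\prod_{j=1}^r\prod_{\ell=1}^{L_j}(\tau^{\mm_{j\ell}})^{p^{e_{j\ell}}},
\]
where $\mm_{j\ell}\in S_j$, $e_{j\ell}\in\Z^{\ge0}$ and $\sum_\ell p^{e_{j\ell}}\in(q-1)\Z^+$ for all $j$. Then
\[
C(\kk)\le\sum_{j=1}^r\Bigl(\frac{L_j}{p-1}-s\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\gamma_{j\mm}=\langle\sum_{\ell:\,\mm_{j\ell}=\mm}p^{e_{j\ell}}\rangle$. Then $|\gamma_j|\in(q-1)\Z^+$ and $\tau^{\kk(\gamma)}=\tau^\kk$, so $\kk(\gamma)=\kk$. By Lemma~\ref{DIGITS}(c) we have $\sum_\mm\sigma_p(\gamma_{j\mm})\le L_j$. Now use \eqref{COST}.
\end{proof}

\section{Proof of Theorem~\ref{LATTICE}}

Take $S_j=\{\mm\in(\Z^{\ge0})^n\mid\sum_im_i\le d_j\}$. Fix $\kk\in\K^n$ and write $X_\nu=X_\nu(\kk)$. We will compare both $C(\kk)$ and $W(\kk)$ with the least value $B(\kk)$ of $\sum_{j,\nu}(A_{j,\nu}-1)$ over all arrays of integers satisfying
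\begin{equation}
\label{ARRAY}
A_{j,\nu}\ge1,\qquad A_{j,\nu+1}\le pA_{j,\nu},\qquad\sum_{j=1}^rd_jA_{j,\nu}\ge X_\nu.
\end{equation}

\begin{lemma}
\label{CB}
We have $C(\kk)=B(\kk)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be admissible with $\kk(\gamma)=\kk$. The array \eqref{ADEF} consists of positive integers, and it satisfies the second condition of \eqref{ARRAY} by Lemma~\ref{DIGITS}(b). It satisfies the third because Lemma~\ref{DIGITS}(a) gives
\[
X_\nu\le\sum_{j,\mm}\xi_\nu(\gamma_{j\mm})\sum_{i=1}^nm_i\le\sum_{j=1}^rd_jA_{j,\nu}.
\]
Thus $C(\kk)\ge B(\kk)$.

Conversely, let $(A_{j,\nu})$ satisfy \eqref{ARRAY}. Put
\[
a_{j,\nu}=pA_{j,\nu}-A_{j,\nu+1}\ge0,\qquad Y_\nu=\sum_{j=1}^rd_jA_{j,\nu}\ge X_\nu.
\]
For $0\le\nu<s$, call each of the functions $y\mapsto\tau(y_i)^{p^{s-1-\nu}}$ a \emph{letter of level $\nu$}. A letter of level $\nu$ is the $p$th power of a letter of level $\nu+1$. This remains true for $\nu=s-1$, with levels read modulo $s$, because $\tau(y_i)^q=\tau(y_i)$.

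Consider the vectors $(Z_\nu)$ with $Z_\nu-X_\nu\in\Z^{\ge0}$ and $Z_\nu\le Y_\nu$ such that $\tau^\kk$ can be written as a product of letters, exactly $pZ_\nu-Z_{\nu+1}$ of which have level $\nu$, for each $\nu$. There are finitely many such vectors, and $(X_\nu)$ is one of them by Lemma~\ref{DIGITS}(b). Choose one with $\sum_\nu Z_\nu$ maximal. We claim that
\begin{equation}
\label{SUPPLY}
pZ_\nu-Z_{\nu+1}\le pY_\nu-Y_{\nu+1}=\sum_{j=1}^rd_ja_{j,\nu}\quad\text{for all }\nu.
\end{equation}
Suppose that this fails for some $\nu$. Both sides are nonnegative integers, so the product contains a letter of level $\nu$, and
\[
Y_{\nu+1}-Z_{\nu+1}\ge1+p(Y_\nu-Z_\nu)\ge1.
\]
Replace that letter by $p$ letters of level $\nu+1$. The new product corresponds to the vector obtained by adding $1$ to $Z_{\nu+1}$, which contradicts maximality.

By \eqref{SUPPLY}, we can divide the letters of level $\nu$ into groups, some possibly empty, so that $a_{j,\nu}$ groups are assigned to the index $j$ and each of these has at most $d_j$ letters. The product of such a group is $(\tau^\mm)^{p^{s-1-\nu}}$ for some $\mm\in S_j$. Moreover,
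\[
\sum_{\nu=0}^{s-1}a_{j,\nu}p^{s-1-\nu}=(q-1)A_{j,0},\qquad\sum_\nu a_{j,\nu}=(p-1)\sum_\nu A_{j,\nu}.
\]
So Lemma~\ref{PACKETS} gives $C(\kk)\le\sum_{j,\nu}(A_{j,\nu}-1)$.
\end{proof}

The next proof gives as much as possible to the equations of largest degree. It is reminiscent of the greedy decompositions of Carlitz and Sheats \cite{Sh98}.

\begin{lemma}
\label{BW}
We have $B(\kk)=W(\kk)$.
\end{lemma}

\begin{proof}
For any array, summation by parts gives
\begin{equation}
\label{ABEL}
\sum_{j=1}^rd_jA_{j,\nu}=\sum_{j=1}^r(d_j-d_{j+1})(A_{1,\nu}+\dots+A_{j,\nu}).
\end{equation}
Let $(A_{j,\nu})$ satisfy \eqref{ARRAY}, and put $b_\nu=\sum_j(A_{j,\nu}-1)$. For every $e\ge0$ we have
\[
A_{1,\nu}+\dots+A_{j,\nu}\le p^e(A_{1,\nu-e}+\dots+A_{j,\nu-e})\le p^e(b_{\nu-e}+j).
\]
So $b$ is feasible by \eqref{ABEL}, and $W(\kk)\le B(\kk)$.

Conversely, let $b$ be feasible. Put $G_{0,\nu}=0$, and for $1\le j\le r$ put
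\[
G_{j,\nu}=\min_{0\le e<s}p^e(b_{\nu-e}+j),\qquad A_{j,\nu}=G_{j,\nu}-G_{j-1,\nu}.
\]
Each term of the minimum is at least $1$ and grows by at least $1$ with $j$, so $A_{j,\nu}\ge1$. By periodicity, the minimum is unchanged if $e$ runs over all of $\Z^{\ge0}$. Hence
\[
G_{j,\nu+1}=\min\{b_{\nu+1}+j,\ pG_{j,\nu}\},
\]
and this also holds for $j=0$. Since $\min\{x,y\}-\min\{x',y'\}\le\max\{x-x',y-y'\}$, we get $A_{j,\nu+1}\le\max\{1,pA_{j,\nu}\}=pA_{j,\nu}$. The third condition of \eqref{ARRAY} follows from \eqref{ABEL} and \eqref{FEAS}. Finally, $\sum_j(A_{j,\nu}-1)=G_{r,\nu}-r\le b_\nu$. Thus $B(\kk)\le W(\kk)$.
\end{proof}

Lemmas~\ref{SPAN}, \ref{CB} and \ref{BW} prove the first assertion of Theorem~\ref{LATTICE}. Since $\one_{V(\PP)}=\prod_j\one_{V(P_j)}$, it is enough to prove the second for one polynomial of degree at most $d$. If $P\ne0$ has degree $e<d$, then
\[
\sum_{c\in\F_q}\one_{V((t_1-c)^{d-e}P)}=1+(q-1)\one_{V(P)},
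\]
and every polynomial on the left has degree $d$. The case $P=1$ shows that $1=\one_{V(0)}$ lies in the span of the $\one_{V(Q)}$ with $\deg(Q)=d$. As $q-1$ is a unit, so does every $\one_{V(P)}$. \qed

\section{Proofs of Theorems~\ref{CW} and \ref{MAIN}}

The Frobenius automorphism of $\Z_q$ sends $\tau(y)$ to $\tau(y)^p$ and preserves $\ord_p$. Therefore
\begin{equation}
\label{FROB}
v_f(\langle pk\rangle)=v_f(k)\quad\text{for all }k\in\K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
(a) Apply Corollary~\ref{RESTRICTED} with $w(y)=\prod_i\#f_i^{-1}(y_i)$. Then $\sum_{y\in V(\PP)}w(y)=N(\PP)$ and $\sum_yw(y)\tau^\kk(y)=\prod_iM_{f_i}(k_i)$.

(b) By \eqref{HODGE} we have $E\ge E_0$. Lemma~\ref{DIGITS}(b) gives $X_\nu\le p^eX_{\nu-e}$. So if $b_\nu=\lceil X_\nu/d_1-1\rceil_+$, then every minimum in \eqref{FEAS} is at least $X_\nu/d_1$, and $b$ is feasible. Thus
\begin{equation}
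\label{UPPER}
W(\kk)\le\sum_\nu\left\lceil\frac{X_\nu(\kk)}{d_1}-1\right\rceil_+.
\end{equation}
Since $D\le rd_1$, each term is at most $h_\nu+r-1$, and $E\le E_0+s(r-1)$.

To prove that $E=E_0$, it suffices to find a $\kk$ attaining $E_0$ for which $h=(h_\nu(\kk))$ is feasible. If $d_1=\dots=d_r$, then only $j=r$ contributes to \eqref{FEAS}, and $d_1p^e(h_{\nu-e}+r)\ge p^eX_{\nu-e}\ge X_\nu$. So $h$ is always feasible in this case. For arbitrary degrees, $h$ is feasible whenever
\begin{equation}
\label{BAL}
h_{\nu+1}+1\le p(h_\nu+1)\quad\text{for all }\nu,
\end{equation}
because each minimum in \eqref{FEAS} is then attained at $e=0$. This settles $s=1$.

Let $s=2$. Among the $\kk$ attaining $E_0$, choose one with $\max\{h_0,h_1\}$ least. Suppose that \eqref{BAL} fails. By symmetry we may assume that $h_1\ge ph_0+p$. Then $h_1-h_0\ge p$, so $X_1-X_0>d_1(p-1)$. The number
\[
\alpha_i=(p+1)(\xi_1(k_i)-\xi_0(k_i))
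\]
is the difference of the two digits of $k_i$, so it is an integer not exceeding $p-1$. Hence more than $d_1(p+1)$ of the $\alpha_i$ are positive. Choose $d_1(p+1)$ of these. By the pigeonhole principle, some nonempty subfamily has sum $\lambda d_1(p+1)$ with $\lambda\in\Z$, and necessarily $1\le\lambda\le p-1$. Replace $k_i$ by $\langle pk_i\rangle$ for each $i$ in this subfamily. By \eqref{FROB}, no $v_{f_i}(k_i)$ changes. Also $X_0$ increases and $X_1$ decreases by $\lambda d_1$, so $h_1$ decreases by $\lambda$ and $h_0$ increases by at most $\lambda$. The new $\kk$ still attains $E_0$ and has a smaller value of $\max\{h_0,h_1\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CW}]
We have $v_f(k)=0$ iff $\sum_xf(x)^k\ne0$. For $b=0$ the left side of \eqref{FEAS} is $D$, so $W(\kk)=0$ iff $\max_\nu X_\nu(\kk)\le D$. Now apply Theorem~\ref{MAIN}(a).
\end{proof}

\begin{example}
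\label{UNEQUAL}
We give a case in which $E>E_0$. Let $p=2$, let $\ell_1,\dots,\ell_{14}$ be distinct primes, and let $s=\prod_i\ell_i$. Put $m_i=2^{\ell_i}-1$, $f_i=t^{m_i}$ and $(d_1,d_2,d_3)=(2,1,1)$. Then $v_{f_i}(k)$ is $s$ if $k=0$, is $0$ if $k=j(q-1)/m_i$ with $1\le j\le m_i$, and is infinite otherwise.

Both $W$ and $\sum_\nu h_\nu$ are nondecreasing functions of $(X_\nu)$ that are invariant under shifts of $\nu$. Both grow by at most $s$ if every $X_\nu$ grows by at most $1$; for $W$, add $1$ to every $b_\nu$. So in computing $E$ and $E_0$ we may assume that $k_i=j_i(q-1)/m_i\ne0$. If $2^{a_i}$ occurs in the binary expansion of $j_i$, then replacing $j_i$ by $2^{a_i}$ increases no $\xi_\nu(k_i)$. By the Chinese Remainder Theorem, one shift of $\nu$ then makes every $a_i$ zero. Hence both minima are attained at the same $\kk$, for which
\[
X_\nu=\sum_{i=1}^{14}\frac{2^{\,\nu\bmod\ell_i}}{2^{\ell_i}-1}.
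\]
Here $7<X_{-1}<8$ and $X_{-2}=X_{-1}/2$, so $h_{-2}=0$ and $h_{-1}=2$. For $b=h$ and $\nu=-1$, the left side of \eqref{FEAS} is at most $2(h_{-2}+1)+(h_{-1}+3)=7$. So $h$ is not feasible, and \eqref{HODGE} gives $E>E_0$.
\end{example}

\section{Proofs of Corollaries~\ref{MU} and \ref{UCOR}}

Write $f=\sum_\ell\beta_\ell t^{m_\ell}$. We expand $\sum_x\psi(zf(x))=\sum_x\prod_\ell\psi(z\beta_\ell x^{m_\ell})$ on both sides by Lemma~\ref{STICK} and compare the coefficients of $\tau(z)^k$. For $k\in\K$, this gives
\begin{equation}
\label{MOMENT}
c_kM_f(k)=\sum_{\substack{\gamma_\ell\in\K\\ \langle\sum_\ell\gamma_\ell\rangle=k}}\Bigl(\prod_\ell c_{\gamma_\ell}\tau(\beta_\ell)^{\gamma_\ell}\Bigr)\sum_{x\in\F_q}\tau(x)^{\sum_\ell m_\ell\gamma_\ell}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{MU}]
Let $\kk\in\K^n$, and let $n_\nu$ be the number of $i$ such that $\langle p^\nu k_i\rangle<\mu(f_i)$. Then $\sum_iv_{f_i}(k_i)\ge\sum_\nu n_\nu$ and $X_\nu+n_\nu\ge\sum_i\mu(f_i)/(q-1)$. Hence
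\[
n_\nu+h_\nu\ge\left\lceil\frac{\sum_i\mu(f_i)/(q-1)-D}{d_1}\right\rceil.
\]
Summing over $\nu$ and using $E\ge E_0$ proves the first assertion.

If $u(f)$ is finite, then $v_f(u(f))=0$, so $\mu(f)\le u(f)$. It remains to show that $v_f(k)\ge\#\{\nu\mid\langle p^\nu k\rangle<\omega(f)\}$. Divide \eqref{MOMENT} by $c_k$ and consider a nonzero term. By Lemmas~\ref{DIGITS} and \ref{STICK},
\[
\ord_p\Bigl(c_k^{-1}\prod_\ell c_{\gamma_\ell}\Bigr)=\sum_\nu\Bigl(\sum_\ell\xi_\nu(\gamma_\ell)-\xi_\nu(k)\Bigr),
\]
and each summand on the right is a nonnegative integer. If $\sum_\ell m_\ell\gamma_\ell=0$, then the term is divisible by $q$ by \eqref{TSUM}. Otherwise $\sum_\ell m_\ell\langle p^\nu\gamma_\ell\rangle\in(q-1)\Z^+$ for every $\nu$, so $\sum_\ell\langle p^\nu\gamma_\ell\rangle\ge\omega(f)$. The summand with index $\nu$ is then positive whenever $\langle p^\nu k\rangle<\omega(f)$.
\end{proof}

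By \eqref{FROB} and the definition of $u(f)$,
\begin{equation}
\label{UNIT}
v_f(k)=0\implies\langle p^\nu k\rangle\ge u(f)\text{ for all }\nu.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{UCOR}]
Let $\kk$ attain $E_0$, and let $J=\{i\mid v_{f_i}(k_i)=0\}$. By \eqref{UNIT} we have $X_\nu\ge U_J$ for all $\nu$, so
\begin{equation}
\label{JBOUND}
E\ge n-\#J+s\left\lceil\frac{U_J-D}{d_1}\right\rceil_+.
\end{equation}
If all $u(f_i)$ are finite, then $U\le U_J+n-\#J$, and the inequality in (a) follows. If $s=1$, then taking $k_i=u(f_i)$ in Theorem~\ref{MAIN}(b) gives the reverse inequality. Under the hypothesis of (b), either $n-\#J\ge s$ or $U_J>D$, and in both cases \eqref{JBOUND} gives $E\ge s$. The last assertion of (b) is shown by Example~\ref{ODD}.
\end{proof}

\begin{example}
\label{ODD}
Let $p$ be odd and $s\ge2$. Let $G\subseteq\F_q^\times$ be the subgroup of order $m=(q-1)/(p-1)$. Since $q-m\ge p$, there is a polynomial $g$ whose $q$ values are the elements of $G$, together with $p$ further copies of $1$ and $q-m-p$ copies of $0$. For $k\ne0$ we have $M_g(k)=m+p$ if $m\mid k$, and $M_g(k)=p$ otherwise. So $u(g)=m$ and $v_g(p^a)=1$ for $0\le a<s$.

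Let $r=d_1=1$ and $n=s+p-2$. Take $f_i=g$ for $i<s$, $f_s=t^{q-1}$, and $f_i=t^{p-1}$ for $i>s$. Then $u(f_s)=1$ and every other $u(f_i)$ is $m$. If $J$ omits at most $s-2$ indices, then $(q-1)U_J\ge(p-1)m+1$, so $U_J>D$. Now take $k_i=p^{i-1}$ for $i\le s$ and $k_i=m$ for $i>s$. Then $X_\nu=1$ for all $\nu$, so $W(\kk)=0$. Theorem~\ref{MAIN} gives $E\le s-1$.
\end{example}

\begin{example}
\label{GAP}
Let $q=p$ be a large prime and $K=\lfloor p/(4\log_2p)\rfloor$. We show that there is an $f$ with $K<u(f)<\infty$ such that $\omega(g)\le\lceil4\log_2p\rceil$ for every polynomial $g$ with the same fiber sizes as $f$.

Sort the subsets of $\F_p$ by their cardinality and their first $K$ power sums. Since $p^K\le2^{p/4}$, some class has at least $2^{3p/4}/(p+1)$ members. Fix a member $T_0$. For each member $T$, there is an $f$ with fiber sizes $1+\one_T-\one_{T_0}$, and it satisfies $K<u(f)<\infty$. On the other hand, at most $p^{2K+1}\le p\,2^{p/2}$ functions on $\F_p$ are the sum of a constant and at most $K$ monomials. So for some $T$, the positive exponents of every $g$ with these fiber sizes meet more than $K$ classes modulo $p-1$. A theorem of Shepherdson \cite{Sh47} says that for nonempty $S\subseteq\Z/m\Z$, some nonempty sum of at most $\lceil m/\#S\rceil$ elements of $S$, repetitions allowed, is zero. Hence $\omega(g)\le\lceil(p-1)/(K+1)\rceil\le\lceil4\log_2p\rceil$.
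\end{example}

\section{Proof of Theorem~\ref{CLASS}}

The implication (a) $\implies$ (b) is clear.

\smallskip
(b) $\implies$ (c): Example~\ref{ODD} excludes every odd $q$ that is not prime. Let $p=2$ and $s\ge4$. For $c\in\{0,1\}$, let $g$ be a polynomial whose $q$ values are the elements of $\ker(\Tr)$, together with two further copies of $c$ and $q/2-2$ further copies of $0$. For $1\le k\le q-2$, the sum
\[
\sum_{x\in\F_q}g(x)^k=\sum_{y\in\F_q}(1+\Tr(y))y^k
\]
is nonzero iff $q-1-k$ is a power of $2$. So $u(g)=q/2-1>1$, and $M_g(1)$ is divisible by $2$. The two choices of $c$ give values of $M_g(1)$ that differ by $2$, so for one of them $v_g(1)=1$. Take $f_1=f_2=f_3=g$, $r=d_1=1$ and $\kk=(1,2,4)$. Then $U>1=D$. However, $X_\nu\le1$ for all $\nu$, so \eqref{FROB} and Theorem~\ref{MAIN} give $E\le3<s$.

\smallskip
(c) $\implies$ (a): For prime $q$ this is Corollary~\ref{UCOR}(a). Let $q\in\{4,8\}$ and $\kk\in\K^n$. Write $u_i=u(f_i)$ and $v_i=v_{f_i}(k_i)$, and put
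\[
\delta_\nu=\max\{0,\lceil U\rceil-\lceil X_\nu\rceil\}\le\lceil U-X_\nu\rceil_+.
\]
Since $\lceil(x-D)/d_1\rceil$ depends only on $\lceil x\rceil$, we have $h_\nu\ge\lceil(U-D)/d_1\rceil-\delta_\nu$. As $E\ge E_0$, it is enough to prove that
\begin{equation}
\label{GOAL}
\sum_\nu\delta_\nu\le\sum_{i=1}^nv_i.
\end{equation}
We may assume that every $v_i$ is finite. If $k_i=0$, then replacing $k_i$ by $u_i$ lowers the right side by $s$ and the left side by at most $s$. So we may also assume that no $k_i$ is zero. If $u_i=q-1$, then $f_i$ is a permutation polynomial, because it takes at least $u_i+1$ values \cite{WSC93}. In that case $k_i=q-1$ by \eqref{TSUM}.

By \eqref{UNIT}, each $u_i$ is the least of the numbers $\langle2^\nu u_i\rangle$. If $q=4$, then $u_i\in\{1,3\}$, so $X_\nu\ge U$ for all $\nu$ and \eqref{GOAL} holds.

Let $q=8$. Then $u_i\in\{1,3,7\}$. The vector $(7(X_\nu-U))_{\nu=0,1,2}$ is the sum of the vectors $\varepsilon_i=(\langle2^\nu k_i\rangle-u_i)_{\nu=0,1,2}$. Up to cyclic shifts, the possibilities are as follows.
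\[
\begin{array}{c|l}
u_i&\varepsilon_i\\ \hline
1&(0,1,3),\ (2,5,4),\ (6,6,6)\\
3&(-2,-1,1),\ (0,3,2),\ (4,4,4)\\
7&(0,0,0)
\end{array}
\]
Call $i$ \emph{bad} if $\varepsilon_i$ is a shift of $(-2,-1,1)$, and let $c$ be the number of bad indices. A bad index has $v_i\ge1$ by \eqref{UNIT}, so it suffices to show that $\sum_\nu\delta_\nu\le c$. This is clear if $c=0$.

Suppose that $c\ge2$, and divide the bad indices into pairs and triples. The sum of the $\varepsilon_i$ over a pair is a shift of $(-4,-2,2)$ or of $(-3,0,-1)$. The sum over a triple has all entries at least $-6$. Since $\lceil\,\cdot\,\rceil_+$ is subadditive, a pair contributes at most $2$ to $\sum_\nu\lceil U-X_\nu\rceil_+$, a triple at most $3$, and the remaining indices nothing.

Suppose that $c=1$. After a shift of $\nu$, the bad vector is $(-2,-1,1)$. Then $\delta_2=0$ and $\delta_0,\delta_1\le1$. If $\delta_0=\delta_1=1$, then $X_0<U$ and $X_1<U$. So every other $\varepsilon_i$ has middle entry $0$ and first entry at most $1$. By the table, this forces $u_i=7$ for all these $i$. But then $U\in\frac37+\Z$ and $X_\nu\ge U-\frac27$, so every $\delta_\nu$ is zero. This contradiction proves \eqref{GOAL}. \qed

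\section{Proofs of Theorem~\ref{WEIGHT} and Corollary~\ref{RATE}}

\begin{proof}[Proof of Theorem~\ref{WEIGHT}]
Replacing each exponent $m$ by $\langle m\rangle$ does not change the function defined by a polynomial, and by Lemma~\ref{DIGITS}(c) it does not increase $w_p$. So we may apply \S3 with $S_j=\{\mm\in\K^n\mid\sum_i\sigma_p(m_i)\le d_j\}$. Fix $\kk\in\K^n$, and put
\[
L=\sum_{i=1}^n\sigma_p(k_i),\qquad c=\left\lceil\frac{L/(p-1)-sD}{d_1}\right\rceil_+.
\]
It suffices to show that $C(\kk)=c$. The theorem then follows from Lemma~\ref{SPAN} on applying the linear form used for Theorem~\ref{MAIN}(a).

Let $\gamma$ be admissible with $\kk(\gamma)=\kk$, and put $T_j=\sum_\nu A_{j,\nu}\ge s$, with $A_{j,\nu}$ as in \eqref{ADEF}. The cost of $\gamma$ is $\sum_j(T_j-s)$. By Lemma~\ref{DIGITS}(b, c),
\[
\frac L{p-1}\le\sum_{j,\mm}\frac{\sigma_p(\gamma_{j\mm})}{p-1}\sum_{i=1}^n\sigma_p(m_i)\le\sum_{j=1}^rd_jT_j\le sD+d_1\sum_{j=1}^r(T_j-s).
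\]
Thus $C(\kk)\ge c$.

Conversely, put $L_1=(p-1)(s+c)$ and $L_j=(p-1)s$ for $j>1$. There are $L_j$ powers $p^{e_{j\ell}}$ whose sum lies in $(q-1)\Z^+$. Indeed, $q-1$ is a sum of $(p-1)s$ powers of $p$, and replacing one term $p^e$ by $p$ copies of $p^{e+s-1}$ adds $p-1$ terms without changing the sum modulo $q-1$. The function $\tau^\kk$ is a product of $L$ letters, in the sense of the proof of Lemma~\ref{CB}, and $L\le\sum_jd_jL_j$. Divide these letters into groups indexed by the pairs $(j,\ell)$, with at most $d_j$ letters in the group $(j,\ell)$. For every $e$, each letter is the $p^e$th power of a letter. So by Lemma~\ref{DIGITS}(c), the product of the group $(j,\ell)$ is $(\tau^{\mm})^{p^{e_{j\ell}}}$ for some $\mm\in S_j$. Lemma~\ref{PACKETS} now gives $C(\kk)\le c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{RATE}]
(a) The first inequality follows from Theorem~\ref{WEIGHT} on dropping the ceiling. The second holds because $w_p(P)\le\deg(P)$. For the third, \eqref{UPPER} and Lemma~\ref{DIGITS}(b) give
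\[
W(\kk)\le\frac1{d_1}\sum_\nu X_\nu(\kk)=\frac1{d_1}\sum_{i=1}^n\frac{\sigma_p(k_i)}{p-1},
\]
and we apply Theorem~\ref{MAIN}(a).

(b) Consider a nonzero term on the right side of \eqref{MOMENT}. If $\sum_\ell m_\ell\gamma_\ell=0$, it is divisible by $q$. Otherwise $\langle\sum_\ell m_\ell\gamma_\ell\rangle=q-1$, so Lemma~\ref{DIGITS}(c) gives $s(p-1)\le w_p(f)\sum_\ell\sigma_p(\gamma_\ell)$. In both cases the term has valuation at least $s/w_p(f)$. Hence $\sigma_p(k)/(p-1)+v_f(k)\ge s/w_p(f)$ for all $k\in\K$.

(c) Consider $\sigma_p(k)/(p-1)+d\,v_f(k)$. If $k=0$, it equals $ds\ge s\,u(f)/(q-1)$. If $k\ne0$ and $v_f(k)\ge1$, it is at least $d+1/(p-1)$. If $v_f(k)=0$, it equals $\sum_\nu\xi_\nu(k)$, which is at least $s\,u(f)/(q-1)$ by \eqref{UNIT}.
\end{proof}

\begin{remark}
For the polynomial $g$ of Example~\ref{ODD}, the choices $k=m$ and $k=1$ show that Corollary~\ref{RATE}(c) is an equality for every $d$. So neither term of the minimum can be improved in general.
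\end{remark}

\end{document}
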